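\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{frontmatter}
\title{Renewal Contact Processes: sharpness and subcritical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the phase transition of the Renewal Contact Process with Pareto interarrival times is sharp in the cure intensity, in every dimension and for every tail exponent $\alpha>1$. Throughout the interior of the extinction region, the extinction time has tail $t^{-\alpha+o(1)}$. The probability of reaching distance $r$ is $\exp(-r^{\log_2\alpha+o(1)})$ if $\alpha\le2$, and is exponentially small if $\alpha>2$. The transition is also sharp in the infection rate, except possibly for countably many exponents, none above $5d+3$. The method covers log-convex densities with regularly varying tails.
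\end{abstract}

\begin{keyword}
contact process\sep renewal process\sep sharp phase transition
\MSC[2020] 60K35\sep 60K05\sep 82B43
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper concerns the extinction phase of the Renewal Contact Process, introduced in~\cite{FMMV,FMV}. Each oriented nearest neighbour edge of $\ZZ^d$ carries a Poisson process of transmissions with rate $\lambda$. Each site carries a renewal process of cure marks with interarrival distribution $\mu$, started at time zero. All these processes are independent. An infection path moves forward in time, may jump along transmissions, and avoids cure marks. We call this model RCP($\mu$).

We start with only the origin infected. Let $\tau$ be the extinction time and $\rho$ the largest $\ell^\infty$-norm of a site that is ever infected. The process \emph{dies out} if $\tau<\infty$ almost surely, and the critical parameter is
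\[
\lambda_c(\mu):=\inf\{\lambda:\ \PP(\tau=\infty)>0\}.
\]

Fontes, Mountford, Ungaretti and Vares~\cite{FMUV} proved that $\lambda_c(\mu)>0$ whenever $\mu$ has a finite moment of order greater than one. Their renormalization is started by taking $\lambda$ very small, so it does not describe the rest of the interval $(0,\lambda_c)$. For exponential $\mu$ that interval is described by the sharpness theorem of Bezuidenhout and Grimmett~\cite{BG91}, which followed~\cite{AB,Men}: both $\tau$ and $\rho$ have exponential tails for every $\lambda<\lambda_c$. With heavy tails there are cure-free intervals on all time scales, and they could conceivably sustain a whole phase in which the infection dies out with critical-like behaviour.

Our first result addresses this question for the Pareto laws
\[
\mu_\alpha(t,\infty)=(1+t)^{-\alpha},\qquad\alpha>1.
\]
A site whose last cure mark occurred $t$ time units ago receives the next one at rate $\alpha/(1+t)$. Thus $\alpha$ is both the tail exponent and the cure intensity. We say that a process with tail exponent $\alpha$ has \emph{sharp decay} if, as $t,r\to\infty$,
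\begin{align}
\PP(\tau>t)&=t^{-\alpha+o(1)},\label{eq:time}\\
\PP(\rho\ge r)&=\exp\bigl(-r^{\log_2\alpha+o(1)}\bigr)&&\text{when }1<\alpha\le2,\label{eq:stretched}\\
\PP(\rho\ge r)&\le Ce^{-cr}&&\text{when }\alpha>2.\label{eq:exp}
\end{align}
These estimates imply that the number of sites ever infected has all moments. They also imply that the total infected time, which is at most $(2\rho+1)^d\tau$, has finite mean.

\begin{teo}\label{teo:pareto}
Let $d\ge1$.
\begin{enumerate}[(i)]
\item If $1<\alpha'<\alpha$ and RCP($\mu_{\alpha'}$) dies out at rate $\lambda>0$, then RCP($\mu_\alpha$) has sharp decay at rate $\lambda$.
\item There is an at most countable set $\mathcal E\subset(1,5d+3]$ such that, for every $\alpha\in(1,\infty)\setminus\mathcal E$, RCP($\mu_\alpha$) has sharp decay at every rate $0<\lambda<\lambda_c(\mu_\alpha)$.
\end{enumerate}
\end{teo}

By (i), for each fixed $\lambda$ the process passes directly from survival to sharp decay as the cure intensity increases. So the $(\lambda,\alpha)$ phase diagram has no open intermediate region. The set $\mathcal E$ consists of discontinuity points of the monotone function $\alpha\mapsto\lambda_c(\mu_\alpha)$. We expect it to be empty, but have not proved this.

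The proof applies to a wider class. Write $f$, $\bar F$, $\eta=f/\bar F$ and $m$ for the density, tail, hazard rate and mean of $\mu$, and consider the following conditions:
\begin{enumerate}[A)]
\item $f$ is positive, continuously differentiable and log-convex on $[0,\infty)$;
\item $t\eta(t)\to\alpha\in(1,\infty)$ as $t\to\infty$.
\end{enumerate}
Condition A) implies that $\eta$ is non-increasing, as was assumed in~\cite[Theorem~2]{FMV}. Condition B) implies that $\bar F$ is regularly varying with index $-\alpha$. Let $\mu^{(\delta)}$ be the law with hazard rate $\delta\eta$.

\begin{teo}\label{teo:main}
Let $d\ge1$, $\lambda>0$, and let $\mu$ satisfy A) and B). Then RCP($\mu$) has sharp decay at rate $\lambda$ under either of the following assumptions:
\begin{enumerate}[(i)]
\item RCP($\mu^{(\delta)}$) dies out at rate $\lambda$ for some $\delta\in(1/\alpha,1)$;
\item $\lambda<\lambda_c(\mu)$, $\alpha>5d+3$, and $t\eta(t)$ is strictly increasing.
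\end{enumerate}
\end{teo}

Theorem~\ref{teo:pareto} follows at once. Indeed, $\mu_\alpha^{(\delta)}=\mu_{\delta\alpha}$, and $\lambda_c(\mu_\alpha)$ is non-decreasing in $\alpha$, because renewal processes with ordered non-increasing hazard rates can be coupled monotonically~\cite[Section~2]{FMUV}.

The exponent $\log_2\alpha$ has a simple origin. Suppose that a permanently infected site needs time $T$ to infect a site at distance $r$. To reach distance $2r$, it can wait for a cure-free interval of length of order $T$ to appear halfway, and this takes time about $T^\alpha$. Estimate~\eqref{eq:stretched} shows that iterating this strategy gives the correct exponent.

Most of the work goes into turning the qualitative assumption of extinction into a quantitative bound. In Section~\ref{sec:poisson} we represent the cure marks as the points of a Poisson process that are not covered by independent random intervals, which we call shields. Section~\ref{sec:comparison} contains an inequality that trades a small change of parameters for exponential moments. In Section~\ref{sec:seeds} we show that extinction limits how easily one long shield can infect another. Section~\ref{sec:scales} combines these tools: once the shields longer than $L$ are erased, infections extend only over distances $L^{o(1)}$ and times $L^{1+o(1)}$. Sharp decay is deduced in Section~\ref{sec:decay}, and assumption (ii) is treated in Section~\ref{sec:light}.

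We end with related work and the sources of our ideas. Research on the RCP on $\ZZ^d$ has mainly asked whether $\lambda_c$ is zero~\cite{FMMV,FMUV}, positive~\cite{FMV,FMUV,HUVV} or finite~\cite{SV,CL}. We know of no earlier sharpness theorem for non-exponential $\mu$. The closest results concern Poisson--Boolean percolation. Duminil-Copin, Raoufi and Tassion~\cite{DRT} proved sharpness there under a high moment assumption, using polynomial lower bounds on connection probabilities to compare large objects with small ones. Section~\ref{sec:light} follows that idea. Dembin and Tassion~\cite{DT} treated all but countably many power laws. From them we take the perturbation of the exponent, the use of large objects as seeds, and the choice of scales. The inequality in Section~\ref{sec:comparison} adapts Vanneuville's stochastic comparison~\cite{Van}. The steering in Section~\ref{sec:seeds} is in the spirit of~\cite{BG90}, and the tunnelling through longer and longer intervals comes from~\cite{FMMV}.

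\section{A Poisson representation}\label{sec:poisson}

\subsection{Shields}

A \emph{parameter} is a triple $\bp=(\lambda,\zeta,\nu)$, where $\lambda,\zeta>0$ and $\nu$ is a finite measure on $(0,\infty)$ with finite first moment. Put $\bar\nu(t)=\nu(t,\infty)$. Under $\PP_\bp$ we have three independent Poisson families on $\ZZ^d\times\RR$:
\begin{itemize}
\item transmissions, at rate $\lambda$ on each oriented edge;
\item \emph{potential cures}, at rate $\zeta$ on each site;
\item \emph{shields} $\{x\}\times(s,s+l)$, with intensity $\mathrm ds\,\nu(\mathrm dl)$ on each site $x$. Such a shield is \emph{born} at time $s$.
\end{itemize}
A cure mark is a potential cure that lies in no shield. This is the \emph{stationary} model. In the \emph{rooted} model we keep only the shields born at positive times.

The cluster $\cC(S)$ is the set of space-time points reached by infection paths from $S$. We write $\cC_L(S)$ for the cluster in the \emph{$L$-truncated} model, in which shields longer than $L$ are erased. We write $\cC_L^B(S)$ when the paths must also stay in a box $B$. A \emph{segment} is a set $\{x\}\times I$ with $I$ a bounded interval, and $|S|$ denotes the length of a segment $S$.

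An event is increasing if it is preserved by adding transmissions or shields and by deleting potential cures. Increasing events are positively correlated, by Harris' inequality~\cite[Chapter~20]{LP}. In particular, if the cluster of a segment at positive times is unbounded with positive probability, then so is the cluster of the origin.

A chain of $n$ successive transmissions leaves a given site during a given time interval of length $t$ with probability at most
\begin{equation}\label{eq:speed}
(2d\lambda t)^n/n!\,.
\end{equation}
Positive constants $c,C$ may change from line to line, but never depend on the scale.

\begin{lema}\label{lema:representation}
In the rooted model, the cure marks at each site form a renewal process started at zero, with renewal density
\begin{equation}\label{eq:u}
u(t)=\zeta\exp\Bigl(-\int_0^t\bar\nu(s)\,\mathrm ds\Bigr).
\end{equation}
Every $\mu$ satisfying A) and B) arises in this way, with $\bar\nu$ continuous.
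\end{lema}

\begin{proof}
This is the classical random cutout construction, see~\cite{FFS}. No shield is present at a cure mark, so the strong Markov property gives the renewal property. The exponential in~\eqref{eq:u} is the probability that time $t$ is uncovered.

Now let $u$ be the renewal density of $\mu$. It is positive and $C^1$, since $u=f+f*u$. A theorem of de Bruijn and Erd\H{o}s~\cite{dBE} states that a log-convex distribution on the positive integers has a log-convex renewal sequence. Apply it to the masses $\mu((k-1)2^{-n},k2^{-n}]$ and let $n\to\infty$. Sums and limits preserve log-convexity, so $t\mapsto\int_t^{t+y}u$ is log-convex for each dyadic $y>0$. Hence $u$ is log-convex.

By the elementary renewal theorem, $t^{-1}\int_0^tu\to1/m$, so the convex function $\ln u$ decreases to a finite limit. We may therefore take $\zeta=u(0)$ and $\bar\nu=-(\ln u)'$. The renewal density determines the interarrival law.
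\end{proof}

From now on $\mu$ satisfies A) and B), and $\bp=(\lambda,\zeta,\nu)$ is the parameter whose rooted model is RCP($\mu$). General parameters are denoted by $\bq$.

\subsection{Comparing renewal processes}

Let $\mu_0$ be another law, with continuous density $f_0$, tail $\bar F_0$, hazard rate $\eta_0$ and mean $m_0$. Let $u_*$ be given by~\eqref{eq:u} for a pair $(\zeta_*,\nu_*)$, and put
\[
g=u_*-f_0-f_0*u_*.
\]
Since $u_*'=-u_*\bar\nu_*$ almost everywhere, Fubini's theorem gives
\begin{equation}\label{eq:g}
g(t)=u_*(t)\bar F_0(t)-f_0(t)-\int_0^tu_*(r)\bar\nu_*(r)\bigl[\bar F_0(t-r)-\bar F_0(t)\bigr]\,\mathrm dr.
\end{equation}
For $\mu_0=\mu$ and $u_*=u$ we have $g=0$. As $u\bar\nu$ is non-increasing, this yields $\bar F(t)\ge\bar\nu(t)\int_0^t[\bar F(r)-\bar F(t)]\,\mathrm dr$. Therefore
\begin{equation}\label{eq:tail}
\limsup_{t\to\infty}\frac{m\bar\nu(t)}{\bar F(t)}\le1,\qquad\text{and}\qquad\bar\nu(t)=O(t^{-b})\quad\text{for every }b<\alpha.
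\end{equation}

\begin{lema}\label{lema:embedding}
Suppose that $\eta_0<\eta$ on $[0,\infty)$ and $t\eta_0(t)\to\alpha_0>1$. Suppose that $\zeta_\eps\to\zeta$ and $\bar\nu_\eps\to\bar\nu$ pointwise as $\eps\downarrow0$. Assume also that $\bar\nu_\eps\le V$, where $V$ is bounded and non-increasing and
\[
\limsup_{t\to\infty}m_0V(t)/\bar F_0(t)<1.
\]
Then, for small $\eps$, a renewal process with interarrival law $\mu_0$ can be realized as a subset of the rooted cure marks given by $(\zeta_\eps,\nu_\eps)$.
\end{lema}

\begin{proof}
Let $u_\eps$ and $f_\eps$ be the renewal and interarrival densities of these cure marks, and define $g$ with $u_*=u_\eps$.

We first show that $g>0$ suffices, an instance of Rost's criterion~\cite{Rost}. Examine the cure marks in order, and stop at a mark at time $t$ with probability $f_0(t)/(f_0(t)+g(t))$. The intensity $k$ of examined marks is the unique locally bounded solution of
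\[
k=f_\eps+f_\eps*\frac{kg}{f_0+g}.
\]
The renewal equation for $u_\eps$ gives $f_\eps+f_\eps*g=f_0+g$. Thus $k=f_0+g$, and the mark at which we stop has density $f_0$. Repeating the procedure from that mark gives the required subset.

Next we show that $g(t)>0$ for $t\ge t_0$, with $t_0$ independent of small $\eps$. Divide~\eqref{eq:g} by $u_\eps(t)\bar F_0(t)$. The function $V$ is integrable, so $u_\eps$ is uniformly bounded below, and $u_\eps(r)/u_\eps(t)\le\exp\int_r^\infty V$. The term $\eta_0(t)/u_\eps(t)$ tends to zero. Split the integral at $r=(1-y)t$, for a small $y>0$. The first part tends to zero, by regular variation of $\bar F_0$ and dominated convergence. The second part is at most
\[
(1+o(1))\,m_0V((1-y)t)/\bar F_0(t),
\]
whose upper limit is less than one if $y$ is small. All these bounds are uniform in $\eps$.

On $[0,t_0]$ we have $u_\eps\to u$ uniformly, so it remains to check that $u-f_0-f_0*u>0$. Construct the $\mu$-renewal process from a unit Poisson process of points $(t,y)\in\RR_+^2$, accepting a point when $y$ is at most the value of $\eta$ at the current age. Since $\eta$ is non-increasing, every point with $y\le\eta(t)$ is accepted. The first point with $y\le\eta_0(t)$ therefore gives a renewal at a stopping time $X$ with law $\mu_0$. The renewals in $[X,\infty)$ have intensity $f_0+f_0*u$. Those before $X$ have intensity at least $(\eta-\eta_0)\bar F_0>0$.
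\end{proof}

We use three perturbations of a parameter. For $s\in\RR$ and $\eps>0$, set
\[
(\lambda,\zeta,\nu)^s=(e^s\lambda,e^{-s}\zeta,e^s\nu),\qquad
\hat\bp_\eps=\bigl(\lambda,\zeta,(1+l)^\eps\nu(\mathrm dl)\bigr)^{2\eps}.
\]
For $a>1$ let $\sigma_a(\mathrm dl)=l^{-1-a}\I_{\{l\ge1\}}\mathrm dl$. We write $\bq+\eps\sigma_a$ for the parameter obtained by adding $\eps\sigma_a$ to the shield measure of $\bq$.

\begin{defi}\label{defi:robust}
We say that $\bp$ \emph{dies out robustly} if the stationary model $\hat\bp_\eps+\eps\sigma_a$ dies out for some $a\in(1,\alpha)$ and some $0<\eps<\min\{1/2,\alpha-a\}$.
\end{defi}

\section{A comparison inequality}\label{sec:comparison}

For an integer $L\ge1$, the \emph{$L$-cells} are the segments
\[
Q_L(x,k)=\{x\}\times[kL,(k+1)L),\qquad x\in\ZZ^d,\ k\in\ZZ.
\]
Put $Q_L=Q_L(0,0)$, and let $n_L(A)$ be the number of $L$-cells met by $A$. A \emph{cost} is a function
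\[
H(A)=\sum_ih_i\I_{\{A\cap A_i\ne\emptyset\}},
\]
where $h_i\ge0$ and each $A_i$ is a union of $L$-cells. Costs are increasing and subadditive.

\begin{lema}\label{lema:comparison}
Let $H$ be a cost and $\bq=(\lambda_1,\zeta_1,\nu_1)$. Let $\psi:[0,L]\to[0,\infty)$ be continuous and non-decreasing, and suppose that
\begin{equation}\label{eq:psi}
\EE_\bq e^{-H(\cC_L(S))}\ge e^{-\psi(|S|)}\qquad\text{for every segment $S$ with $|S|\le L$}.
\end{equation}
Let $\bq'=(\lambda_2,\zeta_2,\nu_2)$ satisfy $\lambda_2\le e^{-\psi(0)}\lambda_1$, $\zeta_2\ge e^{\psi(0)}\zeta_1$, and $\nu_2\le e^{-\psi}\nu_1$ on $(0,L]$. Then, for every finite union of cells $S$,
\[
\ln\EE_{\bq'}e^{H(\cC_L^B(S))}\le-\ln\EE_\bq e^{-H(\cC_L^B(S))}.
\]
Here $B\supset S$ is a box made of cells, or the whole space.
\end{lema}

\begin{proof}
By monotone convergence we may assume that $B$ is bounded. By continuity we may then replace $\bq'$ by $(\bq')^{-s}$, with $s>0$ arbitrarily small.

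\medskip\noindent\textbf{Discretization.}
Divide time into steps of length $\delta=L/n$. We use independent Bernoulli variables, each of which opens some oriented edges of $\ZZ^d\times\delta\ZZ$ inside $B$ when it equals one.
\begin{itemize}
\item The presence of a transmission from $x$ to $y$ during a step opens the corresponding diagonal edge.
\item The absence of potential cures at $x$ during a step opens the corresponding vertical edge.
\item The presence at $x$ of a shield of length at most $L$, beginning in step $j$ and ending in step $j'$, opens the vertical edges of all steps strictly between $j$ and $j'$.
\end{itemize}
Only finitely many variables matter. With probability $1-O(\delta)$, the relevant marks and shield endpoints lie in distinct steps, none adjacent to a multiple of $L$. On this event the discrete and continuous clusters of any segment with endpoints on the grid meet the same cells. So it suffices to treat the discrete model. For small $\delta$, it satisfies~\eqref{eq:psi} with $\tilde\psi=\psi+s$ in place of $\psi$.

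\medskip\noindent\textbf{Exploration.}
Explore the cluster of $S$ in order of time. Once it is known up to level $k$, reveal one by one the unrevealed variables that control an edge leaving it at level $k$. Let $Z$ be the conditional $\PP_\bq$-expectation of $e^{-H}$ given the revealed variables. Let $\omega$ be the next variable, and let $Z_0,Z_1$ be the two possible next values of $Z$.

Let $S'$ be the set of endpoints, above level $k$, of the edges controlled by $\omega$. It is a single point for the first two kinds of variable. For the third kind it is a segment no longer than the shield. We claim that
\begin{equation}\label{eq:ratio}
e^{-\tilde\psi(|S'|)}Z_0\le Z_1\le Z_0.
\end{equation}

Let $C_0,C_1$ be the clusters for $\omega=0,1$. Let $D$ be the cluster of $S'$ when only unrevealed variables other than $\omega$ are used. Every edge that starts at level $k$ or higher and is opened by a revealed variable ends in $C_0$; this is where the order of exploration matters. A path to a point of $C_1\setminus C_0$ must use $\omega$, and can do so only from level $k$ on. After its last use of $\omega$ it avoids $C_0$, and hence uses no revealed variable. Thus $C_0\subset C_1\subset C_0\cup D$. Subadditivity of $H$ and Harris' inequality for the unrevealed variables give $Z_1\ge Z_0\,\EE_\bq e^{-H(D)}$, and~\eqref{eq:ratio} follows.

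Let $p,p'$ be the probabilities of $\omega=1$ under the two parameters, and put $\tilde p=pZ_1/Z$. We have $(e^{y'}-1)/(e^y-1)\le y'/y$ for $0\le y'\le y$. The assumptions on $\bq'$ and~\eqref{eq:ratio} therefore give, for each kind of variable,
\[
\frac{p'}{1-p'}\le e^{-\tilde\psi(|S'|)}\frac p{1-p}\le\frac{\tilde p}{1-\tilde p}.
\]
Hence $p'\le\tilde p$, and
\[
\frac{p'}{Z_1}+\frac{1-p'}{Z_0}\le\frac{\tilde p}{Z_1}+\frac{1-\tilde p}{Z_0}=\frac1Z.
\]
So $1/Z$ is a supermartingale under the smaller parameter. It starts at $1/\EE_\bq e^{-H}$ and ends at $e^H$.
\end{proof}

\section{Seeds}\label{sec:seeds}

In the model $\bq+\eps\sigma_a$, we call the shields that come from $\eps\sigma_a$ \emph{seeds}. The cell $Q_L(x,k)$ is \emph{green} if a seed with length in $(5L,10L]$ is born in $Q_L(x,k-1)$. An infection that meets this green cell occupies all of $\{x\}\times[(k+1)L,(k+4)L]$. Cells are green independently of each other and of the model $\bq$, with probability $1-e^{-w_L}$, where
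\[
w_L=\eps L\,\sigma_a(5L,10L]=cL^{1-a}.
\]
In this section, truncated clusters refer to $\bq$ and do not use seeds.

\subsection{A block construction}

Let $\Sigma=\{x\in\ZZ^d:\ x_1\ge1,\ x_2,\dots,x_d\ge0\}$. Its images under the lattice symmetries fixing the origin cover $\ZZ^d\setminus\{0\}$. Given an integer $K\ge1$, put
\[
M=L^K,\qquad B_L=[-M,M]^d\times[0,ML).
\]
Let $X_L$ be the number of $L$-cells over $\Sigma$ that are met by $\cC_L^{B_L}(Q_L)$.

\begin{lema}\label{lema:block}
If the rooted model $\bq+\eps\sigma_a$ dies out, then for every $K$ and all large $L$,
\[
\EE_\bq e^{-w_LX_L}\ge e^{-\ln^2L}.
\]
\end{lema}

\begin{proof}
The left hand side is the probability that the cluster meets no green cell over $\Sigma$. Suppose that the bound fails for a large $L$. Call a cell \emph{open} if its cluster, within the translated box, meets a green cell over each of the $2^d$ translated reflections of $\Sigma$. A cell is open with probability at least $1-2^de^{-\ln^2L}$.

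If an open cell $Q_L(x,k)$ is entirely infected, then so is a cell $Q_L(y,k')$ with
\[
1\le k'-k\le M,\qquad\|y-x\|_\infty\le M,\qquad y_1\ne x_1.
\]
Moreover, we may prescribe the weak sign of each coordinate of $y-x$.

Let $W=5M^2$. Let $\Lambda(i,j)$ be the set of cells with $\|x-3Mie_1\|_\infty\le M$ and $jW\le k<jW+M$. Declare $(i,j)$ \emph{good} if all cells with $\|x-3Mie_1\|_\infty\le4M$ and $jW\le k<(j+1)W$ are open.

Suppose that $(i,j)$ is good and that a cell of $\Lambda(i,j)$ is entirely infected. Step repeatedly towards $3M(i+1)e_1$, until $k\ge(j+1)W$. This takes at least $4M$ steps. The first coordinate comes within $M$ of its target after at most $3M$ steps, and any coordinate that is within $M$ of its target remains so. We thus infect an entire cell of $\Lambda(i+1,j+1)$. In the same way we infect one of $\Lambda(i-1,j+1)$.

The probability of being good tends to one with $L$, and the range of dependence is bounded uniformly in $L$. By~\cite{LSS}, the good sites dominate independent site percolation of density close to one. So there is an infinite oriented good path from $(0,1)$ with positive probability. All shields and seeds involved are born at positive times. Hence the rooted model survives, a contradiction.
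\end{proof}

\subsection{The role of the starting time}

\begin{lema}\label{lema:start}
Let the shield measure of $\bq$ have tail $O(l^{-a})$, where $a>1$. The stationary model $\bq$ dies out in each of the following cases:
\begin{enumerate}[(i)]
\item the rooted model $\bq+\eps\sigma_{a'}$ dies out for some $\eps>0$ and $a'\in(1,a)$;
\item the rooted model $\bq$ dies out and $a>d+1$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $Y_L$ be the number of sites visited by $\cC_L(Q_L)$ before time $L$. We claim that there are $v<a-1$ and $\kappa>0$ such that
\begin{equation}\label{eq:Y}
\PP_\bq(Y_L>L^v)\le L^{-\kappa}\qquad\text{for all large }L.
\end{equation}
In case (ii), take $v>d$ and use~\eqref{eq:speed}.

In case (i), choose $v$ and $\kappa$ with $(1+2\kappa)(a'-1)<v<a-1$, and suppose that~\eqref{eq:Y} fails for a large $L$. By~\eqref{eq:speed} and symmetry, with probability at least $cL^{-\kappa}$ the cluster restricted to $[-L^2,L^2]^d\times[0,L)$ visits $cL^v$ sites of $\Sigma$. Let $L'=2L\lceil L^{2\kappa}\rceil$. The cells $Q_L(0,2j)\subset Q_{L'}$ give $\lceil L^{2\kappa}\rceil$ independent trials of this event. With $K=2$ and seeds of exponent $a'$, we get
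\[
\EE_\bq e^{-w_{L'}X_{L'}}\le\exp(-cL^\kappa)+\exp\bigl(-cL^{v-(1+2\kappa)(a'-1)}\bigr).
\]
This contradicts Lemma~\ref{lema:block}, and proves~\eqref{eq:Y}.

Let $E_L$ be the event that the cluster of the origin meets a shield longer than $L/2$ before time $L$. On $E_L$, the $L/2$-truncated cluster also meets such a shield before time $L$, and that cluster is independent of these shields. The mean number of them meeting a given $L$-cell is $O(L^{1-a})$. Hence
\[
\PP_\bq(E_L)\le L^{-\kappa}+CL^{v+1-a},
\]
which is summable over powers of two.

A shield born at a negative time and met during $[L/2,L)$ is longer than $L/2$. By Borel--Cantelli, the cluster meets only finitely many shields born at negative times. If the stationary model survived, then for some deterministic $t$ it would survive without the shields born before $-t$. After a time shift, the rooted model $\bq$ would survive, contrary to either assumption.
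\end{proof}

\begin{coro}\label{coro:robust}
Under assumption (i) of Theorem~\ref{teo:main}, $\bp$ dies out robustly.
\end{coro}

\begin{proof}
Choose $\delta\alpha<a'<a<\alpha$. Consider $\hat\bp_\eps+\eps\sigma_a+\eps\sigma_{a'}$, and rescale time by $e^{2\eps}$ so that its transmission rate is $\lambda$. By~\eqref{eq:tail}, Lemma~\ref{lema:embedding} applies with $\mu_0=\mu^{(\delta)}$ and $V(t)=C(1+t)^{-a'}$. Thus this rooted model dies out for small $\eps$. Now apply Lemma~\ref{lema:start}(i) to $\bq=\hat\bp_\eps+\eps\sigma_a$.
\end{proof}

\subsection{Tunnelling}

To apply Lemma~\ref{lema:comparison} for the first time, we need a scale at which no segment finds a green cell too easily.

\begin{lema}\label{lema:tunnel}
If the stationary model $\bq+\eps\sigma_a$ dies out, then there are arbitrarily large $L$ such that
\[
\EE_\bq e^{-w_Ln_L(\cC_L(S))}\ge e^{-\eps}(1+|S|)^{-\eps}\qquad\text{for every segment $S$ with $|S|\le L$}.
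\]
\end{lema}

\begin{proof}
All scales in this proof are powers of two. Suppose that for every $L\ge L_*$ the inequality fails for some segment $S_L$, of length $l(L)\le L$.

Given an infected segment of length at least $l(L)$, we make an \emph{attempt at scale $L$} as follows. Translate the grid of cells so that an initial part of the segment takes the position of $S_L$. Follow the $L$-truncated cluster of this part until the end of the first time interval $[kL,(k+1)L)$ in which it meets a green cell, say at site $y$. The attempt succeeds if there is such an interval, which has probability at least
\[
1-e^{-\eps}(1+l(L))^{-\eps}.
\]
Its output is the infected segment $\{y\}\times[(k+2)L,(k+4)L]$, of length $2L$.

The event that the attempt has a given output depends only on transmissions and potential cures before time $(k+1)L$, on ordinary shields that end before time $(k+2)L$, and on seeds with length in $(5L,10L]$. An attempt at a larger scale started from that output uses none of these. So the bound above also holds conditionally on earlier successful attempts at smaller scales.

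Fix $L_1\ge L_*$. As long as $l(L_j)>L_*$, define $L_{j+1}$ by $L_{j+1}<l(L_j)\le2L_{j+1}$. Then $L_*\le L_{j+1}<L_j$, so the sequence stops at some $n$ with $l(L_n)\le L_*$. Starting from $\{0\}\times[0,L_*]$, make attempts at scales $L_n,\dots,L_1$, in this order. They all succeed with probability at least
\[
(1-e^{-\eps})\prod_{k\ge0}\bigl(1-e^{-\eps}2^{-k\eps}\bigr)>0.
\]
This bound does not depend on $L_1$. Hence the stationary model survives, a contradiction.
\end{proof}

\section{From one scale to the next}\label{sec:scales}

For a space-time set $A$, let $\rho(A)$ and $\tau(A)$ be the suprema of $\|x\|_\infty$ and of $t$ over $(x,t)\in A$. The following is our main estimate.

\begin{prop}\label{prop:main}
If $\bp$ dies out robustly, then for every $\kappa>0$ and all large $L$,
\begin{equation}\label{eq:main}
\EE_\bp\exp\Bigl(\frac{\rho(\cC_L(Q_L))}{L^\kappa}+\frac{\tau(\cC_L(Q_L))}{L^{1+\kappa}}\Bigr)\le2.
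\end{equation}
\end{prop}

Each step of the induction uses Lemma~\ref{lema:comparison} twice. The first use, together with Lemma~\ref{lema:block}, shows that a much longer source infects hardly more cells. Shields of the next scale are then rarely met, and the second use restores the exponential moment.

Take $a,\eps$ from Definition~\ref{defi:robust} and put $\bq=\hat\bp_\eps$. Fix $b\in(a,\alpha)$ and $v\in(a-1,b-1)$. Let $\kappa\in(0,1/2)$ be any number such that
\begin{equation}\label{eq:exponents}
(1+\kappa)(a-1)<v<b-1-\kappa.
\end{equation}
Let $e_L(A)$ be the number of coordinate hyperplanes $\{x_j=i\}$ met by $A$, plus the number of time slabs $\ZZ^d\times[kL,(k+1)L)$ met by $A$. This is a cost, and $e_L\le(d+1)n_L$. We denote by $\cH(L,N,s)$ the statement
\[
\EE_{\bp^s}\exp\Bigl(\frac{n_L(\cC_L(Q_L))}{L^v}+\frac{e_L(\cC_L(Q_L))}N\Bigr)\le L.
\]

\begin{lema}\label{lema:step}
Let $L$ be large, and put $\theta=1/\ln L$ and $L'=L\lceil L^\kappa\rceil$. For every $N>0$ and $2\theta\le s\le\eps$, the statement $\cH(L,N,s)$ implies $\cH(L',N\ln^3L,s-2\theta)$, even with its right hand side replaced by $2$.
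\end{lema}

\begin{proof}
The set $\cD=\cC_L(Q_{L'})$ is the union of the clusters of $L'/L\le L$ cells. Let $n^*$ and $e^*$ be the largest values of $n_L$ and $e_L$ among these clusters. Under $\bp^s$, and so under any smaller parameter, both $\exp(n^*/L^v)$ and $\exp(e^*/N)$ have mean at most $L^2$. Consequently
\begin{equation}\label{eq:max}
\EE n^*\le2L^v\ln L,\qquad\EE e^*\le2N\ln L,\qquad\EE[Ln^*;\,n^*>L^{v+1}]\le1.
\end{equation}

\medskip\noindent\textbf{A longer source.}
We first prove that
\begin{equation}\label{eq:count}
\EE_{\bp^{s-\theta}}\,n_{L'}(\cD)\le CL^v\ln^4L.
\end{equation}
Let $h=1/(2L^v\ln^2L)$, and let $H$ be $h$ times the number of $L'$-cells over $\Sigma$ that are met. Then $H\le hn_L$. A segment $S$ of length at most $L$ is covered by two $L$-cells. Hence $\cH(L,N,s)$ and Jensen's inequality give
\[
-\ln\EE_{\bp^s}e^{-H(\cC_L(S))}\le2hL^v\ln L=\theta.
\]
So Lemma~\ref{lema:comparison} applies with $\psi\equiv\theta$.

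Take $K\ge v+2$, and let $X$ be the number of $L'$-cells over $\Sigma$ met by $\cC_L^{B_{L'}}(Q_{L'})$. We have $X\le X_{L'}$. Also $h\le w_{L'}$ by~\eqref{eq:exponents}, and $\bq$ dominates $\bp^s$. Jensen's inequality and Lemmas~\ref{lema:comparison} and~\ref{lema:block} now give
\[
h\,\EE_{\bp^{s-\theta}}X\le-\ln\EE_{\bp^s}e^{-hX}\le-\ln\EE_\bq e^{-w_{L'}X_{L'}}\le\ln^2L'.
\]
If $n^*\le L^{v+1}$, then $\cD\subset B_{L'}$. In all cases $n_{L'}(\cD)\le Ln^*$, and $\cD$ meets at most $1+n^*$ of the $L'$-cells over the origin. Summing over the images of $\Sigma$ and using~\eqref{eq:max}, we obtain~\eqref{eq:count}.

\medskip\noindent\textbf{Longer shields.}
We have $\cC_{L'}(Q_{L'})=\cD$ unless a shield with length in $(L,L']$ meets $\cD$. These shields are independent of $\cD$. By~\eqref{eq:tail}, the mean number of them meeting a given $L'$-cell is at most $CL'L^{-b}$.

Let $H'=(L')^{-v}n_{L'}+e_{L'}/(N\ln^3L)$. The clusters that make up $\cD$ all start from $Q_{L'}$, so $e_{L'}(\cD)\le(2d+2)e^*$. Therefore, under $\bp^{s-\theta}$,
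\begin{equation}\label{eq:restore}
1-\EE e^{-H'(\cC_{L'}(Q_{L'}))}\le\bigl(CL'L^{-b}+(L')^{-v}\bigr)\,\EE n_{L'}(\cD)+\frac C{\ln^2L}.
\end{equation}
By~\eqref{eq:exponents} and~\eqref{eq:count}, this is $O(\ln^{-2}L)$. For a segment of length at most $L'$ the same quantity is at most twice as large. Thus Lemma~\ref{lema:comparison} applies at scale $L'$ with $\psi\equiv\theta$, and gives
\[
\EE_{\bp^{s-2\theta}}e^{H'(\cC_{L'}(Q_{L'}))}\le e^\theta\le2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $L_0$ be a large scale given by Lemma~\ref{lema:tunnel}. Apply Lemma~\ref{lema:comparison} to $\bq=\hat\bp_\eps$ and $\bq'=\bp^\eps$, with $\psi(l)=\eps+\eps\ln(1+l)$. We get
\[
\EE_{\bp^\eps}\exp\bigl(w_{L_0}n_{L_0}(\cC_{L_0}(Q_{L_0}))\bigr)\le e^\eps(1+L_0)^\eps\le L_0.
\]
Since $w_{L_0}\ge(d+2)L_0^{-v}$, the statement $\cH(L_0,N_0,\eps)$ holds with $N_0=L_0^v$.

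Define $L_{i+1}=L_i\lceil L_i^\kappa\rceil$ and $N_{i+1}=N_i\ln^3L_i$. If $L_0$ is large, then $\sum_i2/\ln L_i\le\eps$, so Lemma~\ref{lema:step} can be iterated indefinitely. In particular, for all $i\ge1$,
\[
\EE_\bp\exp\bigl(e_{L_i}(\cC_{L_i}(Q_{L_i}))/N_i\bigr)\le2.
\]
Here $\ln N_i=O(i^2)$, while $\ln L_i$ grows exponentially in $i$.

For large $L$, choose $i$ with $L_{i-1}<L\le L_i$. Then $L_i\le2L^{1+\kappa}$ and $N_i\le L^\kappa/2$. The cluster $\cC_L(Q_L)$ is contained in $\cC_{L_i}(Q_{L_i})$, and the latter satisfies $\rho+\tau/L_i\le e_{L_i}$. This proves~\eqref{eq:main} with $2\kappa$ in place of $\kappa$, and $\kappa$ can be taken arbitrarily small.
\end{proof}

\section{Sharp decay}\label{sec:decay}

In this section we assume only that~\eqref{eq:main} holds for every $\kappa>0$ and all large $L$, and we deduce sharp decay. Together with Corollary~\ref{coro:robust} and Proposition~\ref{prop:main}, this proves Theorem~\ref{teo:main} under assumption (i). The rooted model is dominated by the stationary one, so~\eqref{eq:main} applies to both.

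\subsection{Extinction time}

\begin{proof}[Proof of~\eqref{eq:time}]
The lower bound is $\PP(\tau>t)\ge\bar F(t)$. For the upper bound, let $L=\lfloor t^{1/(1+2\kappa)}\rfloor$, and let $\cD$ be the rooted $L$-truncated cluster of the origin. By~\eqref{eq:main}, outside an event of probability $4e^{-L^\kappa}$ we have $\rho(\cD)\le L^{2\kappa}$ and $\tau(\cD)\le t$. In that case, $\tau>t$ requires a shield longer than $L$ to be born in $[-L^{2\kappa},L^{2\kappa}]^d\times[0,\tau(\cD)]$. These shields are independent of $\cD$, and $\tau(\cD)\le\tau$. So
\[
\PP(\tau>t)\le4e^{-L^\kappa}+CL^{2d\kappa}\bar\nu(L)\,\EE[\tau\wedge t].
\]
Given $b\in(1,\alpha)$, a small $\kappa$ yields $\PP(\tau>t)\le Ct^{-b}\EE[\tau\wedge t]$ for $t\ge1$. The left hand side is the derivative of $\EE[\tau\wedge t]$, which is therefore bounded by Gronwall's inequality. Hence $\PP(\tau>t)\le Ct^{-b}$.
\end{proof}

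\subsection{Stretched exponential decay}

A \emph{crossing of width $n$} is an infection path that begins with a transmission out of $\{x_1=0\}$, ends with a transmission into $\{x_1=n\}$, and stays in $\{0<x_1<n\}$ in between. Cure marks on the two hyperplanes play no role in it.

\begin{proof}[Proof of the lower bound in~\eqref{eq:stretched}]
We construct times $T_n$ such that, with probability at least $1/2$, the rooted model has a crossing of width $2^n$ along the first axis during $[0,T_n]$. Take $T_0=1/\lambda$.

Given $T_n$, a trial consists of three independent events:
\begin{itemize}
\item the site $2^ne_1$ has no cure mark in $[T_n,3T_n]$;
\item there is a crossing from $0$ to $2^ne_1$ during $[T_n,2T_n]$;
\item there is a crossing from $2^ne_1$ to $2^{n+1}e_1$ during $[2T_n,3T_n]$.
\end{itemize}
Since $u\ge1/m$, the first event has probability at least $T_n\bar F(3T_n)/m$. So the trial produces a crossing of width $2^{n+1}$ with probability at least $p_n=T_n\bar F(3T_n)/(4m)$.

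Make $\lceil1/p_n\rceil$ successive trials, each using only the shields born after it starts. They are independent, so we may take
\[
T_{n+1}=3T_n\lceil1/p_n\rceil=T_n^{\alpha+o(1)}.
\]
Thus $\ln T_n=\alpha^{n+o(n)}$. Finally, $\PP(\rho\ge2^n)\ge\bar F(T_n)/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in~\eqref{eq:stretched}]
Fix $0<\delta<\gamma<\log_2\alpha\le1$, and put $\beta=2^\gamma$. By concavity,
\begin{equation}\label{eq:concave}
(j+k)^\gamma\le(\beta-1)j^\gamma+k^\gamma\qquad\text{for }0\le j\le k.
\end{equation}
Choose $b<\alpha$ and $\kappa\in(0,1)$ with $\beta(1+\kappa)<b$. Then choose $K>d$ with $K(b-\beta(1+\kappa))>d+4$.

Let $R$ be a large integer and $N=R^\delta$. Let $L_0$ be the least power of two above $R^K$. We consider powers of two $L\in[L_0,e^R]$, and put $W_L=L^{1+\kappa}R^2$. Let $q_L(n)$ be the probability that the stationary $L$-truncated model has a crossing of width $n$ during $[0,W_L]$, with all other coordinates in $[-R,R]$. We prove by induction on $n$ that
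\begin{equation}\label{eq:crossing}
q_L(n)\le W_Le^{-n^\gamma/N}\qquad\text{for $1\le n\le R$ and all these $L$}.
\end{equation}
If there is such a crossing, one of three cases occurs.

First, there may be a crossing in the $L_0$-truncated model. Apply~\eqref{eq:main}, with an exponent less than $\delta/K$, to each $L_0$-cell in which it could start. The probability of this case is at most
\[
CR^{d-1}(W_L/L_0)e^{-n/N}.
\]

Second, for some power of two $\ell\in(L_0,L]$ there may be an $\ell$-truncated crossing that lasts longer than $W_\ell/2$. There are $O(R)$ such scales. By~\eqref{eq:main}, this case has probability at most $CR^dW_Le^{-R^2/2}$.

In the remaining case, let $\ell>L_0$ be the least power of two for which there is an $\ell$-truncated crossing. This crossing lies in one of at most $3W_L/W_\ell$ fixed time windows of length $W_\ell$. It meets a shield with length in $(\ell/2,\ell]$ on some hyperplane $\{x_1=j\}$ with $0<j<n$. It also contains $\ell$-truncated crossings of widths $j$ and $n-j$, on the two sides of this hyperplane. For a given window and a given $j$, the existence of the shield and of the two crossings are independent events. So this case has probability at most
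\[
\sum_{\ell>L_0}\sum_{j=1}^{n-1}\frac{3W_L}{W_\ell}\cdot CR^{d-1}W_\ell\,\ell^{-b}\cdot q_\ell(j)\,q_\ell(n-j).
\]
For $j\le n-j$, the induction hypothesis and~\eqref{eq:concave} give
\[
q_\ell(j)q_\ell(n-j)\le q_\ell(j)^{\beta-1}q_\ell(n-j)\le W_\ell^\beta e^{-n^\gamma/N}.
\]
The sum is therefore at most $CR^{d+4}L_0^{\beta(1+\kappa)-b}\,W_Le^{-n^\gamma/N}$.

By the choice of $K$, for large $R$ each of the three bounds is at most one third of the right hand side of~\eqref{eq:crossing}. For $n=1$ only the first case is needed. This proves~\eqref{eq:crossing}.

Now take $L$ within a factor two of $\exp(R^\gamma/(3N))$. If $\rho\ge R$, then either $\tau>L$, or a shield longer than $L$ meets $[-R,R]^d\times[0,L]$, or there is an $L$-truncated crossing of width $R$ during $[0,L]$ in one of the $2d$ directions. Hence
\[
\PP(\rho\ge R)\le CL^{-1}+CR^dL^{1-b}+2dW_Le^{-R^\gamma/N}\le\exp(-cR^{\gamma-\delta}).
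\]
Let $\delta\downarrow0$ and $\gamma\uparrow\log_2\alpha$.
\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of~\eqref{eq:exp}]
Fix $b\in(2,\alpha)$ and $\kappa<1/(d+1)$. Call a shield \emph{long} if its length exceeds $L$. Put
\[
A=\EE_\bp\sum_{(x,k):\,Q_L(x,k)\cap\cC_L(Q_L)\ne\emptyset}e^{\|x\|_\infty/L},\qquad
D=\int_{(L,\infty)}(l+L)\Bigl(\frac lL+2\Bigr)\nu(\mathrm dl).
\]
The number $D$ bounds the mean number of cells met by the long shields that meet a given cell, counted with multiplicity. By~\eqref{eq:main} and~\eqref{eq:tail}, $A\le CL^{(d+1)\kappa}$ and $D\le CL^{1-b}$. Fix $L$ so large that $AD<1$.

If a site $x$ is ever infected, take a path to it with the fewest transmissions. This path meets each shield during at most one time interval. Follow it until it first meets a long shield, skip to the moment when it leaves that shield, and continue in the same way. We obtain distinct long shields $I_1,\dots,I_k$, together with $L$-truncated connections from the origin to $I_1$, from each $I_j$ to $I_{j+1}$, and from $I_k$ to $x$.

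These connections occur disjointly. Indeed, they occupy disjoint time intervals, and a short shield used by two of them would have to contain an entire long shield. We may therefore apply the van den Berg--Kesten inequality~\cite{BK}, which bounds the probability of disjoint occurrence of increasing events by the product of their probabilities. It carries over to our setting through the discretization in Lemma~\ref{lema:comparison}. Integrating over $I_1,\dots,I_k$ with Mecke's formula gives
\[
\sum_xe^{\|x\|_\infty/L}\,\PP(x\text{ is ever infected})\le\sum_{k\ge0}A^{k+1}D^k<\infty.\qedhere
\]
\end{proof}

\section{Large exponents}\label{sec:light}

For large $\alpha$ we can avoid changing the tail exponent. We show that either~\eqref{eq:main} follows directly, or connection probabilities are polynomially bounded below. In the second case, the extra shields of Definition~\ref{defi:robust} are worth less than a small increase of $\lambda$.

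\begin{proof}[Proof of Theorem~\ref{teo:main} under assumption (ii)]
Choose $r>1$ with $r^2\lambda<\lambda_c(\mu)$, and let $\mu_0$ be the image of $\mu$ under multiplication by $r$. By a time change, RCP($\mu_0$) dies out at rate $r\lambda$. Since $t\eta(t)$ is strictly increasing, $\eta_0(t)=\eta(t/r)/r<\eta(t)$. Also, $m_0=rm$ and $\bar F_0\sim r^\alpha\bar F$.

By~\eqref{eq:tail}, Lemma~\ref{lema:embedding} applies to the pairs $(e^{-s}\zeta,e^s\nu)$ as $s\downarrow0$, with $V=r\bar\nu$. So there is $s\in(0,1)$ such that the rooted model $\bp^{2s}$ dies out. By Lemma~\ref{lema:start}(ii), the stationary model $\bp^{2s}$ dies out as well.

For an integer $t\ge1$, let $\pi(t)$ be the $\PP_{\bp^s}$-probability that the $t$-truncated cluster of the origin reaches time $t$.

\medskip\noindent\textbf{Case 1: $\liminf_t t^d\pi(t)=0$.}
Take a large $L$ for which $L^d\pi(L)$ is small, and tile space-time by translates of $[0,L)^d\times[0,L)$. Call a block \emph{bad} if some $L$-truncated path starting in it lasts for time $2L$ or makes $C_1L$ jumps. For a large constant $C_1$, \eqref{eq:speed} shows that a block is bad with probability at most $CL^d\pi(L)+o(1)$. These events have a bounded range of dependence.

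Every block met by $\cC_L(Q_L)$ is within a bounded number of blocks of the initial block, or of its connected component of bad blocks. By counting connected sets of blocks, the size of this component has an exponential tail, uniformly in such $L$. Each block contains $L^d$ cells. Hence $\cH(L,L^v,s)$ holds with $v=d+1$, for arbitrarily large $L$.

We now run the induction of Section~\ref{sec:scales} with this $v$, with $b\in(d+3,\alpha)$, any $\kappa\in(0,1/2)$, and $s$ in place of $\eps$. In Lemma~\ref{lema:step}, extinction was used only to obtain~\eqref{eq:count}. We replace that estimate by
\[
\EE n_{L'}(\cD)\le(L'/L)\,\EE n^*\le4L^{v+\kappa}\ln L.
\]
Since $v>1$ and $b>v+1+2\kappa$, the right hand side of~\eqref{eq:restore} is still $O(\ln^{-2}L)$. Thus~\eqref{eq:main} holds, and Section~\ref{sec:decay} gives sharp decay.

\medskip\noindent\textbf{Case 2: $\pi(t)\ge ct^{-d}$ for all $t$.}
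By~\eqref{eq:speed}, there is a site $y$ such that, with probability at least $ct^{-2d}$, a $t$-truncated path joins $(0,0)$ to $(y,t)$ within distance $Ct$ of the origin. The stationary model is invariant under reflecting time and reversing the transmissions. By Harris' inequality, such a path joins $(0,0)$ to $(0,2t)$ with probability at least $ct^{-4d}$.

Let $x\in\ZZ^d$, $i\in\ZZ$ and $n\ge0$. We define an increasing event $G(x,i,n)$ on which $(x,t_1)$ is joined to $(x,t_2)$ whenever
\begin{equation}\label{eq:times}
t_1\in[i,i+1],\qquad t_2\in[i+n,i+n+1],\qquad t_1\le t_2.
\end{equation}
For $n\le2$, require that $x$ has no potential cure in $[i,i+n+1]$. For $n\ge3$, let $t=\lfloor(n-1)/2\rfloor$. Require a path as above from $(x,i+1)$ to $(x,i+1+2t)$, and no potential cure at $x$ in the rest of $[i,i+n+1]$. Under any parameter dominating $\bp^s$,
\[
\PP(G(x,i,n))\ge c(1+n)^{-4d}.
\]
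For fixed $n$, a given mark or shield is relevant to at most $C(1+n)^{d+1}$ of these events.

Choose $a\in(5d+3,\alpha)$ and a small $\eps\le s/2$. Put
\[
\chi(\mathrm dl)=\bigl((1+l)^\eps-1\bigr)\nu(\mathrm dl)+\eps\sigma_a(\mathrm dl),\qquad
\bq_z=(\lambda,\zeta,\nu+z\chi)^{(2-z)s},\quad z\in[0,1].
\]
Then $\bq_0=\bp^{2s}$, every $\bq_z$ dominates $\bp^s$, and $\bq_1$ dominates $\hat\bp_\eps+\eps\sigma_a$.

Let $A$ be the event that the cluster of the origin leaves $[-R,R]^d\times[0,R]$. Let $\Lambda$ be the intensity measure of all transmissions, potential cures and shields under $\bq_z$. Let $J(\omega)$ be the probability that adding the point $\omega$ changes $\I_A$, and put $I=\int J\,\mathrm d\Lambda$. Russo's formula for Poisson processes~\cite[Chapter~19]{LP} gives
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm dz}\PP_{\bq_z}(A)=-sI+e^{(2-z)s}\sum_x\iint J\bigl(\{x\}\times(t,t+l)\bigr)\,\mathrm dt\,\chi(\mathrm dl).
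\end{equation}
We also use a consequence of the covariance identity for Poisson processes~\cite[Chapter~20]{LP}. If an event $G$ depends only on the points in a set $U$, then
\begin{equation}\label{eq:cov}
\mathrm{Cov}(\I_A,\I_G)\le\int_UJ\,\mathrm d\Lambda.
\end{equation}

Let $D(x,i,n)$ be the event that $A$ fails but, for some $t_1,t_2$ as in~\eqref{eq:times}, the origin is joined to $(x,t_1)$ and $(x,t_2)$ is joined to the outside of the box. Dropping the indices, the event $A\cup D$ is increasing, and $(A\cup D)\cap G\subset A$. Harris' inequality gives $\PP(A\cap G)\ge(\PP(A)+\PP(D))\PP(G)$, that is,
\[
\PP(D)\le\mathrm{Cov}(\I_A,\I_G)/\PP(G).
\]
Together with~\eqref{eq:cov}, this yields
\[
\sum_{x,i}\PP_{\bq_z}(D(x,i,n))\le C(1+n)^{5d+1}I.
\]

Suppose that adding a shield of length $l$ at $x$ causes $A$. Consider the first and last times at which a resulting path is on that shield. We see that $D(x,i,n)$ occurs for some $n\le l+1$ and some $i$ such that the shield meets $\{x\}\times[i,i+1]$. For given $i$, the possible birth times of the shield have measure $l+1$. So~\eqref{eq:russo} implies
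\[
\frac{\mathrm d}{\mathrm dz}\PP_{\bq_z}(A)\le\Bigl(-s+C\int(1+l)^{5d+3}\chi(\mathrm dl)\Bigr)I,
\]
where $C$ does not depend on $R$, $z$ or $\eps$.

The integral tends to zero with $\eps$, because $5d+3<a<\alpha$. For small $\eps$ we therefore have $\PP_{\bq_1}(A)\le\PP_{\bq_0}(A)$, and the latter tends to zero as $R\to\infty$. Hence $\bp$ dies out robustly. Proposition~\ref{prop:main} and Section~\ref{sec:decay} complete the proof.
\end{proof}

\end{document}
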